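\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nplus}{\mathbb{N}_{>0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TR}{\mathbb{TR}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KG}{\mathbb{K}\langle\Gamma\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frac}{\mathsf{Frac}}
\newcommand{\newterm}[1]{\textbf{#1}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{repcat}{Theorem \ref{cat}}
\newtheorem*{repasy}{Theorem \ref{asy}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

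\title{Vergleichsstellens\"atze for arbitrary preordered semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fritz's Vergleichsstellensatz compares large powers in a preordered semiring that satisfies $1\ge0$ and has a power universal element. Its known extensions replace $1\ge 0$ by strong conditions on the quotient of the semiring by its preorder. We prove a catalytic and an asymptotic Vergleichsstellensatz that hold in every commutative preordered semiring. They rest on a general compact spectrum, whose points we classify. The asymptotic theorem involves an integer catalyst, which disappears under a mild condition and cannot be removed in general. We recover Fritz's theorems, extend his asymptotic theorem to the setting of his catalytic one, and give an application to conditioned random walks.
\end{abstract}

\maketitle
\tableofcontents

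\section{Introduction}

A \newterm{Vergleichsstellensatz} converts numerical inequalities between two elements $x,y$ of a preordered semiring $S$ into an algebraic certificate. The certificate is \newterm{catalytic} if it has the form $ax\le ay$, and \newterm{asymptotic} if it compares $x^n$ with $y^n$. The first such theorem is due to Strassen~\cite{strassen}, and Vrana~\cite{vrana} relaxed its boundedness assumption. Fritz~\cite[Theorem~7.15]{I} proved one for all $S$ with $1\ge0$ and a power universal element, using the monotone homomorphisms to $\R_+$ and to the tropical reals $\TR_+$.

In the sequel~\cite{II}, Fritz dropped $1\ge0$. The tests then also include homomorphisms to $\R_+^\op$ and $\TR_+^\op$ and monotone derivations. New hypotheses appear as well, concerning the equivalence relation $\sim$ generated by $\le$.
\begin{itemize}
\item The catalytic theorem \cite[Theorem~7.1]{II} is for zerosumfree semidomains of polynomial growth such that $S/{\sim}$ has quasi-complements and quasi-inverses and $\Frac(S/{\sim})\otimes\Z$ is a finite product of fields.
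\item The asymptotic theorem \cite[Theorem~8.6]{II} needs a power universal element and $S/{\sim}\cong\R_{>0}^d\cup\{0\}$.
\end{itemize}
To our knowledge these are still the most general results, and recent work continues to rely on the second one~\cite{haapasalo,vrana26}. The paper~\cite{II} leaves open whether there is an asymptotic theorem as general as the catalytic one, and how to define the spectrum of a general preordered semiring.

We remove all of these hypotheses on $S$. Fix any element $u\ge1$, and write $a\asymp b$ if $a\le u^kb$ and $b\le u^ka$ for some $k$. A \newterm{test point} (Definition~\ref{testpoint}) consists of a homomorphism $\phi$ and a logarithmic comparison $\lc(a,b)\in\R$ of elements $a\asymp b$. Either $\lc(a,b)$ is the logarithm of $\phi(b)/\phi(a)$ to the base $\phi(u)$, or it is a relative version of a derivation at $\phi$. The values of $\phi$ are leading terms $r\tau^\gamma$ with real or tropical coefficient $r$. The test point is \newterm{ordinary} if $\phi$ takes values in $\R_+$ or $\TR_+$ itself.

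\begin{repcat}
Let $S$ be a preordered semiring with $u\ge1$ and $x\asymp y$, and let $T\subseteq S$ be multiplicatively closed with $1,u,x\in T$. Consider the test points that vanish nowhere on $T$. Then $\lc(x,y)\ge0$ at all of them if and only if for every $\eps>0$ there is $a\in T+S$ with
\[ ax^n\le au^{\lfloor\eps n\rfloor}y^n\qquad\forall n\gg1. \]
Moreover, $\lc(x,y)>0$ at all of them if and only if there is $a\in T+S$ with $aux^n\le ay^n$ for all $n\gg1$. In this case $a'x\le a'y$ for some $a'\in T+S$.
\end{repcat}

For a zerosumfree semidomain and nonzero $u$ and $x$, one can take $T=S\setminus\{0\}$, so that the catalysts are the nonzero elements. Corollary~\ref{exact} gives a necessary and sufficient criterion for $ax\le ay$ itself.

For asymptotic certificates, the right place to test is the semiring $S_{(x)}\subseteq S[x^{-1}]$ of those $s$ for which $s+s'\asymp C$ for some $s'$ and some $C\in\Nplus$. Here ordinary test points suffice.

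\begin{repasy}
Let $S$ be a preordered semiring with $u\ge1$ and $x\asymp y$. Then $\lc(1,y/x)\ge0$ at all ordinary test points of $S_{(x)}$ if and only if for every $\eps>0$ there is $\ell\in\Nplus$ with
\[ \ell x^n\le\ell u^{\lfloor\eps n\rfloor}y^n\qquad\forall n\gg1. \]
Moreover, $\lc(1,y/x)>0$ at all of them if and only if there are $\ell\in\Nplus$ and $k\in\N$ with $\ell u^{k+1}x^n\le\ell u^ky^n$ for all $n\gg1$. If $x$ splits, then one can take $\ell=1$.
\end{repasy}

Splitting (Definition~\ref{bounded}) is automatic if $1\asymp2$ or $\frac12\in S$, and in the settings of both of Fritz's asymptotic theorems. The full statement also gives a condition under which one can test on $S$ instead of $S_{(x)}$. It holds under the hypotheses of \cite[Theorem~7.1]{II}, so we obtain an asymptotic counterpart of that theorem (Corollary~\ref{partII}).

Each departure from the earlier theorems is forced. Examples~\ref{exGamma}, \ref{exrel}, \ref{exell} and~\ref{exlocal} show the need for leading terms, for relative derivations, for the integer $\ell$, and for $S_{(x)}$, respectively. One limitation remains, as in the earlier work: if the spectral inequalities hold but are not strict, we do not decide whether $x^n\le y^n$ for large $n$.

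\subsection*{Relation to earlier work}
Our one deep input is Fritz's separation theorem for semifields~\cite[Theorem~6.6]{I}. The division of the spectrum into five types is from~\cite{II}, but our proof of it does not use that paper. The chaining and telescoping arguments follow~\cite{I}. Allowing an arbitrary $u$ is a formal step, since one can restrict the preorder so that $u$ becomes power universal. The difficulty is that the restricted preorder need not satisfy the other hypotheses of the known theorems.

Lemma~\ref{cont} adapts the argument by which pure states on ideals produce ring homomorphisms~\cite{BSS}. It is also related to the classical description of translation invariant means~\cite[Chapter~III]{HLP}. Semirings of leading terms are familiar in tropical algebra~\cite{AGG}, and $S_{(x)}$ is modelled on Handelman's rings of bounded fractions~\cite{handelman}.

\subsection*{Summary}
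\begin{itemize}
\item Section~\ref{sec2} defines test points.
\item Section~\ref{sec3} introduces the spectrum as a compact space of \emph{mediant states} and shows that these are exactly the states given by test points.
\item Section~\ref{sec4} proves the catalytic theorem.
\item Section~\ref{sec5} shows how to trade a catalyst for a power of $u$, proves the asymptotic theorem, and applies it to random walks.
\item Section~\ref{sec6} recovers and extends the theorems of~\cite{I,II}.
\end{itemize}

\subsection*{Conventions}
Semirings are commutative and satisfy $0a=0$. A preordered semiring has a preorder for which addition and multiplication by every element are monotone. We write $\TR_+=(\R_+,\max,\cdot)$, and $\K$ stands for $\R_+$ or $\TR_+$. A localization at a multiplicative set $M$ is preordered by declaring $a/m\le b/m'$ if $am'r\le bmr$ for some $r\in M$. Other terminology follows~\cite{I,II}.

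We use H\"older's theorem in the following form~\cite[Chapter~4]{goodearl}. A totally preordered abelian group with a strictly positive order unit has exactly one monotone homomorphism to $\R$ that sends the order unit to $1$. Every monotone homomorphism to $\R$ is a multiple of this one.

\section{Scales and test points}\label{sec2}

In this section $S$ is a preordered semiring with a fixed element $u\ge1$, called the \newterm{scale}.

\begin{defn}\label{bounded}
\begin{enumerate}
\item We write $a\asymp b$ if $a\le u^kb$ and $b\le u^ka$ for some $k\in\N$.
\item We say that $q$ is \newterm{bounded by} $p$, and write $q\sqsubseteq p$, if $q+q'\asymp Cp$ for some $q'\in S$ and $C\in\Nplus$. Two elements are \newterm{commensurable} if each is bounded by the other.
\item An element $x$ \newterm{splits} if $x^n\asymp p+q$ for some $n\in\N$ and some commensurable $p,q$.
\end{enumerate}
\end{defn}

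The relation $\asymp$ is a congruence with $u\asymp1$. The relation $\sqsubseteq$ is a semiring preorder, and the elements bounded by a given $p$ are closed under addition. If $x$ splits, then so do its positive powers.

For a totally ordered abelian group $\Gamma$, let $\KG$ consist of $0$ and the symbols $r\tau^\gamma$ with $r>0$ and $\gamma\in\Gamma$. They are multiplied like monomials and added by keeping the leading term:
\[ r\tau^\gamma+s\tau^\gamma=(r+s)\tau^\gamma,\qquad r\tau^\gamma+s\tau^\eta=r\tau^\gamma\quad\text{for }\eta<\gamma, \]
where $r+s$ is formed in $\K$. This is a zerosumfree semifield containing $\K$ in exponent $0$. The elements of exponent $\le0$, together with $0$, form a subsemiring. On it, discarding the terms of negative exponent is a homomorphism $\st$ to $\K$.

\begin{defn}\label{testpoint}
A \newterm{test point} of $S$ is a semiring homomorphism $\phi:S\to\KG$ together with real numbers $\lc(a,b)$, defined whenever $a\asymp b$ and $\phi(a)\ne0$, such that
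\begin{equation}\label{product}
\lc(a,a)=0,\qquad\lc(1,u)=1,\qquad\lc(aa',bb')=\lc(a,b)+\lc(a',b'),
\end{equation}
such that $\lc(a,b)\ge0$ if $a\le b$, and such that one of the following holds.
\begin{itemize}
\item[(N)] We have $\phi(u)\in\K\setminus\{0,1\}$ and $\phi(b)=\phi(u)^{\lc(a,b)}\phi(a)$.
\item[(D)] We have $\K=\R_+$, the map $\phi$ is constant on $\asymp$-classes, and
\begin{equation}\label{sum}
\lc(a+a',b+b')=\st\Big(\frac{\phi(a)}{\phi(a+a')}\Big)\lc(a,b)+\st\Big(\frac{\phi(a')}{\phi(a+a')}\Big)\lc(a',b')
\end{equation}
whenever $a\asymp b$, $a'\asymp b'$ and $\phi(a+a')\neq0$. Terms of weight zero are omitted.
\end{itemize}
A test point of type \textup{(D)} is a \newterm{relative derivation}. A test point is \newterm{ordinary} if $\phi(S)\subseteq\K$.
\end{defn}

An ordinary point of type (N) is just a homomorphism to $\R_+$, $\R_+^\op$, $\TR_+$ or $\TR_+^\op$ that is monotone within $\asymp$-classes and has $\phi(u)\notin\{0,1\}$. A monotone derivation $D$ with $D(u)=1$ at a degenerate homomorphism $\phi$ gives a relative derivation, namely $\lc(a,b)=(D(b)-D(a))/\phi(a)$.

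\begin{lem}\label{easy}
Let $(\phi,\lc)$ be a test point.
\begin{enumerate}
\item If $x\asymp y$, $\phi(ax)\ne0$ and $au^ix^n\le au^jy^n$, then $n\,\lc(x,y)\ge i-j$.
\item If $a$ is commensurable with $1$, then $\phi(a)\in\K\setminus\{0\}$.
\item If every element of $S$ is bounded by $1$, then $\st\circ\phi$, with the restriction of $\lc$, is an ordinary test point.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), expand $\lc(au^ix^n,au^jy^n)\ge0$ using \eqref{product}. For (b) and (c), note that vanishing of $\phi$ and the exponent of $\phi$ depend only on the $\asymp$-class. Hence $q\sqsubseteq p$ and $\phi(q)\ne0$ imply that $\phi(p)$ is nonzero and has exponent at least that of $\phi(q)$.
\end{proof}

\section{The spectrum of mediant states}\label{sec3}

In this section $L$ is a preordered semiring with scale $u$ such that:
\begin{itemize}
\item[(L1)] $a\le b$ implies $a\asymp b$.
\item[(L2)] All elements $1+s$ and all elements $g\asymp1$ are invertible.
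\end{itemize}
Then $L^\times+L\subseteq L^\times$, so positive rational scalars are available. The set $G=\{g\in L\mid g\asymp1\}$ is a subgroup of $L^\times$ with order unit $u$.

\begin{defn}
A \newterm{mediant state} is a monotone group homomorphism $\lambda:G\to\R$ with $\lambda(u)=1$ such that $\lambda\big(\frac{g+s}{1+s}\big)$ lies weakly between $0$ and $\lambda(g)$ for all $g\in G$ and $s\in L^\times$. The \newterm{spectrum} of $L$ is the set of mediant states with the topology of pointwise convergence.
\end{defn}

These conditions are closed, and $u^{-k}\le g\le u^k$ implies $|\lambda(g)|\le k$. So the spectrum is compact Hausdorff.

\begin{prop}\label{enough}
If $z\in G$ satisfies $\lambda(z)>0$ for all mediant states $\lambda$, then $u\le z^n$ for some $n\ge1$.
\end{prop}

\begin{proof}
Adjoin to $L^\times$ a new zero that is comparable only to itself. The result is a preordered semifield $F$. By \cite[Theorem~6.6]{I}, the preorder of a preordered semifield is the intersection of the total semifield preorders extending it.

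Suppose that $u\not\le z^n$ for all $n\geq 1$. For each $n$ there is then a total extension $\le_n$ on $F$ with $z^n<_nu$. We have $1<_nu$, since otherwise all elements of $G$ would be equivalent under $\le_n$. H\"older's theorem gives a $\le_n$-monotone homomorphism $\lambda_n:G\to\R$ with $\lambda_n(u)=1$. It is a mediant state, because totality places $\frac{g+s}{1+s}$ between $1$ and $g$. Since $\lambda_n(z)\le1/n$, a cluster point $\lambda$ of the $\lambda_n$ has $\lambda(z)\le0$.
\end{proof}

\subsection*{The three regimes}
Fix a mediant state $\lambda$. For $a,b\in L^\times$, write $a\preceq b$ if $a\asymp b$ and $\lambda(b/a)\ge0$. Write $a\approx b$ if also $b\preceq a$. This preorder extends $\le$ on $L^\times$ and is total on each $\asymp$-class. It is preserved by multiplication by units and, by the mediant property, by addition of units. It is even preserved by addition of any $s\in L$, since $a\preceq b$ gives
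\[ a+s=\tfrac a2+(\tfrac a2+s)\preceq\tfrac b2+(\tfrac a2+s)=\tfrac a2+(\tfrac b2+s)\preceq b+s. \]
Reversing the preorder of $L$ and replacing $(u,\lambda)$ by $(u^{-1},-\lambda)$ preserves our assumptions and reverses $\preceq$. We call this \emph{duality}.

For $g\in G$ and rational $p\in(0,1]$, put $g_p=(1-p)+pg\in G$.

\begin{lem}\label{regimes}
At least one of the following holds.
\begin{itemize}
\item[(max)] $g_p\approx g$ for all $g\succeq1$ and all $p$.
\item[(min)] $g_p\approx g$ for all $g\preceq1$ and all $p$.
\item[(cont)] $\lambda(g_p)\to0$ as $p\to0$, for all $g\in G$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g\succeq1$. Then $1\preceq g_p\preceq g$ and $(g_p)_q=g_{pq}$. Hence $\lambda(g_p)$ decreases to a limit $c(g)\ge0$ as $p\to0$, and $c(g_p)=c(g)$. The binomial theorem gives $(g_p)^j\preceq(g^j)_{p'}$ with $p'=1-(1-p)^j$, so that $c(g^j)\ge jc(g)$. The defect
\[ d(g)=\lambda(g)-c(g)=-\lim_{p\to0}\lambda\big((1-p)g^{-1}+p\big) \]
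is nonnegative and nondecreasing in $g$ with respect to $\preceq$.

Suppose that $c(g)>0$ for some $g\succeq1$. Given $h\succeq1$, choose $j\geq 1$ with $jc(g)\ge\lambda(h)$. Then $h\preceq(g_p)^j$ for every $p$, and therefore
\[ d(h)\le d\big((g_p)^j\big)\le j\big(\lambda(g_p)-c(g)\big)\longrightarrow0. \]
So $d(h)=0$, which is (max). Thus if (max) fails, the limit in (cont) vanishes for all $g\succeq1$. By duality, if (min) fails, it vanishes for all $g\preceq1$.
\end{proof}

Let $A=\{a\in L\mid a\sqsubseteq1\}$. Thus $a\in A$ if and only if $a+a'=ng$ for some $a'\in L$, $n\in\Nplus$ and $g\in G$. This is a subsemiring that contains $G$ and the rational scalars. It is closed under $\asymp$ and under passing to summands.

\begin{lem}\label{trop}
In case \textup{(max)}, there is a $\le$-monotone homomorphism $w:A\to\TR_+$ with $w(g)=e^{\lambda(g)}$ for $g\in G$.
\end{lem}

\begin{proof}
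Condition (max) implies $mg+nh\approx(m+n)h$ for $g\preceq h$ in $G$ and $m,n\in\Nplus$. Put
\[ w(a)=\inf\{e^{\lambda(g)}\mid a+a'=ng\text{ with }a'\in L,\ n\in\Nplus,\ g\in G\}. \]
Then $w(0)=0$, and $w(ga)=e^{\lambda(g)}w(a)$ for $g\in G$. Adding two decompositions gives $w(a+b)\le\max(w(a),w(b))$. The reverse inequality holds because a decomposition for $a+b$ is also one for $a$ and for $b$. If $a\le b$ and $b+b'=ng$, then $a+b'=nh$ with $h\in G$ and $h\le g$. So $w$ is monotone.

Clearly $w(1)\le1$. If $1+a'=ng$ with $g\preceq1$, then
\[ (n+1)g=a'+(1+g)\approx a'+2=ng+1\approx n+1, \]
so $\lambda(g)=0$. Hence $w(1)=1$.

It follows that $w(cb)=w(c)w(b)$ for all $b\in A$ whenever $c$ is of the form $ng$. Given $a\in A$ with $a+a'=ng$, the element $c=u^ka+a'\asymp n$ is of this form. Therefore
\[ \max\big(e^kw(ab),w(a'b)\big)=\max\big(e^kw(a),w(a')\big)\,w(b). \]
Dividing by $e^k$ and letting $k\to\infty$ gives $w(ab)=w(a)w(b)$.
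\end{proof}

In the ring $A\otimes\Z$ of formal differences, consider the ideal $I=\{b-a\mid a,b\in A,\ a\asymp b\}$.

\begin{lem}\label{cont}
In case \textup{(cont)}, there are a homomorphism $w:A\to\R_+$ and an additive map $\Delta:I\to\R$ such that
\[ \Delta(u-1)=1,\qquad\Delta(ai)=w(a)\Delta(i)\quad\text{for }a\in A,\ i\in I, \]
and $\Delta(b-a)\ge0$ for $a\le b$ in $A$. Moreover, one of the following holds.
\begin{enumerate}
\item $w(u)\notin\{0,1\}$ and $w(g)=w(u)^{\lambda(g)}$ on $G$. The map $w$ preserves $\le$ if $w(u)>1$ and reverses it if $w(u)<1$.
\item $w$ is constant on $\asymp$-classes, and $\Delta(g-1)=\lambda(g)$ on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_+=\{b-a\mid a,b\in A\cap L^\times,\ a\preceq b\}$. This set contains $0$ and is closed under addition and under multiplication by $A\cap L^\times$. It contains $b-a=(b+1)-(a+1)$ whenever $a\le b$ in $A$. If $a\asymp b$ and $a+a'=ng$, then $b+a'=nh$ with $h\in G$. So every element of $I$ has the form $n(h-g)$, and $I_+$ preorders $I$ totally.

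The element $u-1$ is an order unit. Indeed, for $g,h\in G$ and $p=1/(N+1)$, condition (cont) gives $h_p\preceq u\,(g/u)_p$ for large $N\in\N$. This says $N+h\preceq Nu+g$, and hence $N(u-1)-(h-g)\in I_+$.

Next, $1-u\notin I_+$. Otherwise $u+b+c=1+a+c$ for some $a\preceq b$ and $c\in A$, so that $u+(a+c)\preceq1+(a+c)$. Adding a further summand gives $u+ng\preceq1+ng$ for some $n\in\Nplus$ and $g\in G$. Iterating gives $Nu+ng\preceq N+ng$ for all $N$. This says $u\,(g/u)_p\preceq g_p$ with $p=n/(N+n)$, which contradicts (cont).

Let $\Delta:I\to\R$ be the monotone additive map with $\Delta(u-1)=1$ given by H\"older's theorem. For $a\in A$ and rational $\eps>0$, we have $a+\eps\in A\cap L^\times$. So $\Delta(ai)+\eps\Delta(i)\ge0$ for $i\in I_+$. Letting $\eps\to0$ shows that $i\mapsto\Delta(ai)$ is monotone, and it therefore equals $w(a)\Delta$ for some $w(a)\ge0$. Since $\Delta\neq0$, the map $w$ is a semiring homomorphism. It is positive on the group $G$.

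For $a\asymp b$ in $A$, evaluating $\Delta((b-a)(u-1))$ in two ways gives
\[ w(b)-w(a)=(w(u)-1)\,\Delta(b-a). \]
If $w(u)\ne1$, this shows that $w$ preserves or reverses $\le$ as claimed. It also shows that $\log w/\log w(u)$ is a $\preceq$-monotone homomorphism on $G$, which equals $\lambda$ by H\"older's theorem. If $w(u)=1$, then $w$ is constant on $\asymp$-classes. In this case $\Delta(gh-1)=\Delta(g(h-1))+\Delta(g-1)=\Delta(h-1)+\Delta(g-1)$. So $g\mapsto\Delta(g-1)$ is a $\preceq$-monotone homomorphism, and it equals $\lambda$.
\end{proof}

\subsection*{Extension to the whole semiring}
The next step is the usual passage from a place to a valuation, carried out without subtraction.

\begin{lem}\label{place}
Let $w:A\to\K$ be a homomorphism and $W=\{a\in A\mid w(a)>0\}$. There is a homomorphism $\phi:L\to\KG$, for some $\Gamma$, such that $\st\circ\phi=w$ on $A$ and every $s$ with $\phi(s)\ne0$ has a multiple in $W$.
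\end{lem}

\begin{proof}
Let $L'=W^{-1}L$, and let $A'\subseteq L'$ consist of the fractions $a/m$ with $a\in A$ and $m\in W$. Then $w$ extends to $A'$, and $A'^\times$ is the set on which $w>0$.

Consider $s=c/m\in L'$ with $c\in L$. The elements $p=c/(1+c)$ and $p'=1/(1+c)$ have sum $1$. So both lie in $A$, and at least one lies in $W$. Since $smp'=p$, either $s\in A'$ or $s$ has an inverse in $A'$. This has two consequences. First, every nonunit of $L'$ lies in $A'$ and is killed by $w$. Second, the group $\Gamma=L'^\times/A'^\times$ is totally ordered by declaring $[s]\le0$ if $s\in A'$.

As $\R_{>0}$ is divisible, $w|_{A'^\times}$ extends to a group homomorphism $\rho:L'^\times\to\R_{>0}$. Put $\phi(s)=\rho(s)\tau^{[s]}$ for $s\in L'^\times$, and $\phi(s)=0$ otherwise. Then $\phi$ is multiplicative, and $\st\circ\phi=w$ on $A'$.

To check additivity, let $s,s'\in L'$. If both are nonunits, then so is their sum, since $(s+s')t=1$ would give $1=w(st)+w(s't)=0$. Otherwise we may assume by symmetry that $s$ is a unit and $c=s'/s\in A'$. Then $1+c\in A'^\times$, so $\phi(1+c)=1+w(c)=1+\phi(c)$. Multiplying by $\phi(s)$ gives the claim.

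Finally, an element of $L$ that becomes invertible in $L'$ has a multiple in $W$.
\end{proof}

\begin{thm}\label{classification}
The mediant states of $L$ are exactly the maps $g\mapsto\lc(1,g)$ associated with the test points of $L$.
\end{thm}

\begin{proof}
For a test point, $\lc\big(1,\frac{g+s}{1+s}\big)=\lc(1+s,g+s)$ lies between $0$ and $\lc(1,g)$. In type (N) this is because $(\phi(g)+\phi(s))/(1+\phi(s))$ is a real number between $1$ and $\phi(g)$. In type (D) it follows from \eqref{sum}.

Conversely, let $\lambda$ be a mediant state. Lemmas~\ref{regimes}, \ref{trop} and~\ref{cont}, with duality in case (min), give a homomorphism $w:A\to\K$ that satisfies (a) or (b) of Lemma~\ref{cont}. Take $\phi$ as in Lemma~\ref{place}. Given $a\asymp b$ with $\phi(a)\ne0$, choose $c$ with $ac\in W$. Then $bc\asymp ac$ lies in $A$. It lies in $W$ because $w$ preserves or reverses the inequalities $ac\le u^kbc$ and $bc\le u^kac$. Hence
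\[ \phi(b)/\phi(a)=w(bc)/w(ac)\in\R_{>0}. \]
In case (a), let $\lc(a,b)$ be the logarithm of this number to the base $w(u)$. This gives a test point of type (N) with $\lc(1,g)=\lambda(g)$.

In case (b), $\phi$ is constant on $\asymp$-classes, and we put
\[ \lc(a,b)=\Delta(bc-ac)/w(ac). \]
For another choice $c'$ we have $ac'(bc-ac)=ac(bc'-ac')$, so the value does not depend on $c$. Clearly $\lc(a,a)=0$, $\lc(1,g)=\lambda(g)$, and $\lc(a,b)\ge0$ for $a\le b$. If $ac,a'c'\in W$, then applying $\Delta$ to
\[ bb'cc'-aa'cc'=b'c'(bc-ac)+ac(b'c'-a'c') \]
gives the product rule in \eqref{product}.

For \eqref{sum}, choose $c$ with $(a+a')c\in W$. Then $ac,a'c\in A$, and the two weights are $w(ac)$ and $w(a'c)$ divided by their sum. So \eqref{sum} follows from the additivity of $\Delta$, once we know that $w(ac)=0$ implies $\Delta(bc-ac)=0$. Now $bc\le u^kac$ gives $\Delta(bc-ac)\le w(ac)\Delta(u^k-1)=0$. Exchanging $a$ and $b$ gives the reverse inequality.
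\end{proof}

\section{A catalytic Vergleichsstellensatz}\label{sec4}

From now on $S$ is any preordered semiring with scale $u$.

\begin{lem}\label{chain}
Suppose that $x\asymp y$ and $aux^n\le ay^n$ for some $n\ge1$.
\begin{enumerate}
\item $au^mx^{nm}\le ay^{nm}$ for all $m\in\N$.
\item $aux^N\le ay^N$ for all $N\gg1$.
\item If $a\asymp bx^i$, then there is $k$ such that $bu^{k+1}x^N\le bu^ky^N$ for all $N\gg1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by induction. For (b), choose $k$ with $x^r\le u^ky^r$ for $0\le r<n$. For $N=nm+r$ with $m>k$, we get $aux^N\le au^mx^{nm}y^r\le ay^N$.

For (c), choose $k$ with $bx^i\le u^ka$ and $a\le u^kby^i$. With $m=2k+1$,
\[ bu^{2k+1}x^{nm+i}\le u^kau^mx^{nm}\le u^kay^{nm}\le bu^{2k}y^{nm+i}. \]
Now apply (b) to the catalyst $bu^{2k}$.
\end{proof}

\begin{thm}\label{cat}
Let $S$ be a preordered semiring with $u\ge1$ and $x\asymp y$, and let $T\subseteq S$ be multiplicatively closed with $1,u,x\in T$. The following are equivalent:
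\begin{enumerate}
\item $\lc(x,y)\ge0$ at every test point that vanishes nowhere on $T$.
\item For every $\eps>0$ there is $a\in T+S$ with $ax^n\le au^{\lfloor\eps n\rfloor}y^n$ for all $n\gg1$.
\end{enumerate}
The following are equivalent as well:
\begin{enumerate}[resume]
\item $\lc(x,y)>0$ at every test point that vanishes nowhere on $T$.
\item There is $a\in T+S$ with $aux^n\le ay^n$ for all $n\gg1$.
\end{enumerate}
If \textup{(d)} holds, then $a'=a\sum_{j=0}^nx^jy^{n-j}\in T+S$ satisfies $a'x\le a'y$ for all $n\gg1$.
\end{thm}

\begin{proof}
A test point that vanishes nowhere on $T$ vanishes nowhere on $T+S$. So Lemma~\ref{easy}(a) shows that (b) implies (a) and that (d) implies (c).

Assume (c). We may replace $\le$ by its intersection with $\asymp$, since this changes neither $\asymp$, nor the test points, nor the inequalities in the statement. The set
\[ M=\{m\in S\mid m\asymp t+s\text{ for some }t\in T,\ s\in S\} \]
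is multiplicative and satisfies $M+S\subseteq M$. The localization $L=M^{-1}S$ satisfies (L1). It also satisfies (L2): we have $1+a/m=(m+a)/m$, and $a/m\asymp1$ implies $ar\asymp mr$, hence $ar\in M$, for some $r\in M$.

Every test point of $L$ pulls back to a test point of $S$ that vanishes nowhere on $T$. By Theorem~\ref{classification}, every mediant state of $L$ is therefore positive at $y/x$. Proposition~\ref{enough} gives $u\le(y/x)^n$ for some $n\ge1$, which means $mux^n\le my^n$ for some $m\in M$. Since $m\asymp t+s$, Lemma~\ref{chain}(c) gives (d) with $a=u^k(t+s)$.

Assume (a), and fix $m>1/\eps$. The pair $(x^m,uy^m)$ satisfies (c), since $\lc(x^m,uy^m)=m\,\lc(x,y)+1$. So there is $a\in T+S$ with $ax^{mj}\le au^jy^{mj}$ for $j\gg1$. Choose $k$ with $x^r\le u^ky^r$ for $0\le r<m$. For large $n=mj+r$ we get $ax^n\le au^{j+k}y^n$ and $j+k\le\lfloor\eps n\rfloor$. This proves (b).

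Finally, $a'x$ and $a'y$ have the same summands except for $ax^{n+1}\le ay^{n+1}$.
\end{proof}

Choosing the scale to fit $x$ and $y$ closes the gap between strict and non-strict inequalities. Applied to a semifield of fractions, the following result characterizes exactly when a catalyst exists.

\begin{cor}\label{exact}
Let $F$ be a preordered semifield and $x,y\in F^\times$. Let $\le'$ be the semiring preorder generated by $\le$ and the relation $y\le'x$. Then $x\le y$ if and only if $(F,\le')$ has no test point at the scale $u=x/y$.
\end{cor}

\begin{proof}
If $x\le y$, then $u\le'1$, which is incompatible with $\lc(u,1)=-1$. If there is no test point, then Theorem~\ref{cat} for the pair $(1,1)$ and $T=F^\times$ gives $u\le'1$, that is, $x\le'y$. By \cite[Lemma~6.3]{I}, adjoining $y\le x$ to a semifield preorder yields $x\le'y$ only if already $x\le y$.
\end{proof}

In the next two examples $u$ is power universal and $u\not\le1$. Since both are semifields, Theorem~\ref{cat} forces a test point to exist.

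\begin{ex}\label{exGamma}
Order $\R_+\langle\Z\rangle$ by comparing the coefficients of terms of equal exponent, and take $u=2$. There is no homomorphism to $\R_+$, because $\tau+1=\tau$. Every homomorphism to $\TR_+$ sends $u$ to $1$. So there is no ordinary test point.
\end{ex}

\begin{ex}\label{exrel}
Take the elements $a_0+a_1X+a_2X^2$ of $\R[X]/(X^3)$ with $a_0>0$, together with $0$. Put $a\le b$ if $a=b=0$, or if both are nonzero and $b-a\in\R_+X^2$. Let $u=1+X^2$. Homomorphisms to $\R_+$, and derivations at them, extend to the ring and kill $X^2$. Homomorphisms to $\TR_+$ are trivial, because every nonzero element and its inverse are summands of integers. So none of the five kinds of tests in~\cite{II} distinguishes $u$ from $1$. The relative derivation $\lc(a,b)=(b_2-a_2)/a_0$ does.
\end{ex}

\section{An asymptotic Vergleichsstellensatz}\label{sec5}

A catalyst $a$ with $a\asymp x^i$ can be traded for a power of $u$ by Lemma~\ref{chain}(c). In general no multiple of $a$ is of this form, and dividing a power of $x$ by $a$ leaves a remainder on which the catalyst does not act. The following proof carries the remainder along with a different copy of the catalyst at each step, so that each copy pays for it only once.

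\begin{prop}\label{trade}
Let $x\asymp y$ and $aux^n\le ay^n$ for some $n\ge1$. Suppose that some multiple of $a$ is commensurable with a power of $x$. Then there are $\ell\in\Nplus$ and $k\in\N$ with $\ell u^{k+1}x^N\le\ell u^ky^N$ for all $N\gg1$. If $x$ splits, then one can take $\ell=1$.
\end{prop}

\begin{proof}
Put $z=x$ if $x$ splits, and $z=2x$ otherwise. In both cases $z$ splits and is commensurable with $x$. By Lemma~\ref{chain}(c), it suffices to replace $a$ by a catalyst that is $\asymp$-equivalent to a power of $z$, allowing $n$ to change.

\emph{Step 1: a power of $z$ is $\asymp$-equivalent to $p+q$, where $p$ is a multiple of $a$ and $q\sqsubseteq p$.}
After replacing $a$ by a multiple, we have $a+a'\asymp Bz^j$ and $z^j\sqsubseteq a$ for some $a'\in S$, $B\in\Nplus$ and $j\in\N$. Write $z^m\asymp p_0+q_0$ with $p_0,q_0$ commensurable. The binomial theorem gives $z^{mB}\asymp Bb+f$ with $b=p_0^{B-1}q_0$ and $f\sqsubseteq b$. Hence
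\[ z^{mB+j}\asymp ab+(a'b+fz^j). \]
Take $p=ab$ and $q=a'b+fz^j$. Since $a'\sqsubseteq z^j\sqsubseteq a$, we have $q\sqsubseteq p$.

\emph{Step 2: the new catalyst.}
Put $v=ux^n$ and $v'=y^n$, so that $pv\le pv'$. Write $q+q'\asymp Cp$, and choose $k$ with
\[ v\le u^kv',\qquad q+q'\le u^kCp,\qquad Cp\le u^k(q+q'). \]
Let $N=3k+1$ and $J=NC$, and put $r=q^J$, $r'=q^{J-1}q'$ and $P=Cpq^{J-1}$. Then
\[ r+r'\le u^kP,\qquad P\le u^k(r+r'),\qquad(p+q)^J=r+NP+ps \]
for some $s\in S$. Using $Pv\le Pv'$, we obtain
\[ (u^kr+P)v\le(u^{2k}r+P)v'\le\big(u^kr+u^{2k}(r+r')\big)v'\le(u^kr+u^{3k}P)v'. \]
For $0\le i\le N$, let $c_i=u^kr+(N-i)P+iu^{3k}P+ps$. For $i<N$, apply the last inequality to $u^kr$ and one of the $N-i$ copies of $P$. All other summands of $c_i$ are multiples of $p$. This gives $c_iv\le c_{i+1}v'$, and therefore
\[ c_0v^N\le c_Nv'^N\le u^{3k}c_0v'^N. \]
So $c=u^{3k}c_0$ satisfies $cux^{nN}\le cy^{nN}$. Moreover $c\asymp(p+q)^J$, which is $\asymp$-equivalent to a power of $z$.
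\end{proof}

Let $S_{(x)}$ be the subsemiring of $S[x^{-1}]$ consisting of the elements bounded by $1$. It carries the induced preorder and the scale $u$, and it contains $y/x$ whenever $x\asymp y$.

\begin{thm}\label{asy}
Let $S$ be a preordered semiring with $u\ge1$ and $x\asymp y$. The following are equivalent:
\begin{enumerate}
\item $\lc(1,y/x)\ge0$ at every ordinary test point of $S_{(x)}$.
\item For every $\eps>0$ there is $\ell\in\Nplus$ with $\ell x^n\le\ell u^{\lfloor\eps n\rfloor}y^n$ for all $n\gg1$.
\end{enumerate}
The following are equivalent as well:
\begin{enumerate}[resume]
\item $\lc(1,y/x)>0$ at every ordinary test point of $S_{(x)}$.
\item There are $\ell\in\Nplus$ and $k\in\N$ with $\ell u^{k+1}x^n\le\ell u^ky^n$ for all $n\gg1$.
\end{enumerate}
If $x$ splits, then one can take $\ell=1$ in \textup{(b)} and \textup{(d)}.

Suppose that $T$ is as in Theorem~\ref{cat} and that every element of $T+S$ has a multiple commensurable with a power of $x$. Then \textup{(a)} and \textup{(c)} are equivalent to the conditions with the same labels in that theorem.
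\end{thm}

\begin{proof}
Dividing by $x^n$ and using Lemma~\ref{easy}(a) shows that (b) implies (a) and that (d) implies (c).

Assume (c). Every element of $S_{(x)}$ is bounded by $1$ within $S_{(x)}$. By Lemma~\ref{easy}(c), the strict inequality therefore holds at all test points of $S_{(x)}$. Apply Theorem~\ref{cat} to $S_{(x)}$, the pair $(1,y/x)$ and the set of powers of $u$. We obtain $a_0=u^k+s$ with $s\sqsubseteq1$ and $a_0u\le a_0(y/x)^n$ for some $n\ge1$. This $a_0$ is commensurable with $1$. Clearing denominators gives $a\in S$, commensurable with a power of $x$, such that $aux^n\le ay^n$. Proposition~\ref{trade} yields (d), with $\ell=1$ if $x$ splits.

We have $S_{(x^m)}=S_{(x)}$ for $m\ge1$, and (a) is equivalent to (c) holding for all the pairs $(x^m,uy^m)$. So the argument in the proof of Theorem~\ref{cat} derives $\ell u^kx^n\le\ell u^{k+\lfloor\eps n/2\rfloor}y^n$ for $n\gg1$ from (a). Since $u\ge1$, this implies (b). Again $\ell=1$ if $x$ splits.

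Under the final hypothesis, Proposition~\ref{trade} shows that the conditions (d) of the two theorems are equivalent. Hence so are the conditions (c). Applying this to the pairs $(x^m,uy^m)$ gives the equivalence of the conditions (a).
\end{proof}

We can also say exactly when the factor $u^k$ can be removed.

\begin{prop}\label{nou}
Suppose that $x\asymp y$ and that condition \textup{(d)} of Theorem~\ref{asy} holds with $\ell=1$. Then $ux^n\le y^n$ for all $n\gg1$ if and only if there are $i\in\N$ and $b\asymp y^i$ with $ub\le y^i$.
\end{prop}

\begin{proof}
For necessity, take $b=x^i$ with $i\gg1$. For sufficiency, fix $n\ge1$ with $u^{k+1}x^n\le u^ky^n$, and choose $m\ge1$ with $ux^{ik}\le u^mb^k$. By Lemma~\ref{chain}(a),
\[ ux^{nm+ik}\le b^ku^{k+m}x^{nm}\le b^ku^ky^{nm}\le y^{nm+ik}. \]
Lemma~\ref{chain}(b) finishes the proof.
\end{proof}

\begin{ex}\label{exell}
The integer $\ell$ cannot be dropped. On $S=\N[U^{\pm1}]$, put $a\le b$ if $a=U^i$ and $b=U^j$ with $i\le j$, or if $a(1)=b(1)\ne1$. This is a semiring preorder with power universal element $u=U$ and with $S/{\sim}\cong\N$. Take $x=U$ and $y=1$, so that $S_{(x)}=S$. Since $2U\le2$, there are no test points, and (c) holds. But $x^n\le u^{\lfloor\eps n\rfloor}y^n$ fails for all $n\geq 1$ and $\eps<1$.
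\end{ex}

\begin{ex}\label{exlocal}
One cannot always test on $S$ instead of $S_{(x)}$. On $S=\Q_+[U^{\pm1},Z^{\pm1}]$, put $a\le b$ if $a(1,Z)=b(1,Z)$ and, in case this Laurent polynomial has exactly one term, also $\partial_Ua(1,1)\le\partial_Ub(1,1)$. This is a semiring preorder with power universal element $u=U$, and every element splits. Since $(1+Z)U\le1+Z$, the semiring $S$ has no test points. But (b) fails for $x=U$ and $y=1$.
\end{ex}

\subsection*{Conditioned random walks}
Let $S=\R_+[U^{\pm1},Z_1^{\pm1},\dots,Z_d^{\pm1}]$, with $a\le b$ if $b-a\in(U-1)S$. The elements of $S$ are the finitely supported measures on $\Z\times\Z^d$ under convolution. The relation $a\le b$ says that the two marginals on $\Z^d$ agree and that, conditionally on each value in $\Z^d$, the first coordinate under $b$ stochastically dominates the one under $a$. For $u=U$, we have $a\asymp b$ if and only if $a(1,Z)=b(1,Z)$.

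For $d=0$, the following result is a case of a theorem of Aubrun and Nechita~\cite{AN}. For $d\ge1$, the cone $\N\times\{0\}$ has no order unit, so Fritz's multivariate theorem~\cite{arw} does not apply.

\begin{cor}
Let $x,y\in S$ be nonzero with $x(1,Z)=y(1,Z)$, and let $E\subseteq\Z^d$ be the support of this marginal. For a nonempty face $\Phi$ of the convex hull of $E$, let $x_\Phi$ be the part of $x$ with $Z$-exponent in $\Phi$. Let $x_\Phi^{\max}(r,z)$ be the maximum of $r^iz^\alpha$ over the monomials $U^iZ^\alpha$ of $x_\Phi$, and similarly for $y$. Suppose that for all $\Phi$, including the whole polytope, all $z\in\R_{>0}^d$ and all positive $r\ne1$,
\[ \frac{(y_\Phi-x_\Phi)(r,z)}{r-1}>0,\qquad\frac{(y_\Phi^{\max}-x_\Phi^{\max})(r,z)}{r-1}>0,\qquad\partial_U(y_\Phi-x_\Phi)(1,z)>0. \]
Then $x^n\le y^n$ for all $n\gg1$.
\end{cor}

\begin{proof}
For $\alpha\in E$, the element $e_\alpha=Z^\alpha/x$ lies in $S_{(x)}$. Both $1=x/x$ and $y/x$ are combinations of the $e_\alpha$ with coefficients in $\R_+[U^{\pm1}]$. Let $\phi$ be an ordinary test point of $S_{(x)}$. It fixes the scalars if $\K=\R_+$, and it sends positive scalars to $1$ if $\K=\TR_+$.

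The numbers $\xi_\alpha=\phi(e_\alpha)$ are not all zero, and they satisfy every homogeneous binomial relation among the monomials $Z^\alpha$. Let $\Phi$ be the smallest face containing their support. The barycentre of the support lies in the relative interior of $\Phi$. It is therefore a rational convex combination of all points of $E\cap\Phi$ with positive weights. The corresponding relation shows that the support is $E\cap\Phi$. The remaining relations then give $\xi_\alpha=cz^\alpha$ on this set, for some $c>0$ and $z\in\R_{>0}^d$.

In type (N), with $r=\phi(U)$, the number $\phi(y/x)$ is the value of $y_\Phi/x_\Phi$ or of $y_\Phi^{\max}/x_\Phi^{\max}$ at $(r,z)$. In type (D), put $\bar x=x(1,Z)$. Then \eqref{sum} gives $\lc(\bar x/x,y/x)=c\,\partial_Uy_\Phi(1,z)$, and likewise for $x$. So $\lc(1,y/x)=c\,\partial_U(y_\Phi-x_\Phi)(1,z)$. In all cases $\lc(1,y/x)>0$. Theorem~\ref{asy}(d) proves the claim, since $\ell$ and $U$ are invertible.
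\end{proof}

\section{Rederiving and extending the known Vergleichsstellens\"atze}\label{sec6}

\subsection*{The case $1\ge0$}
Suppose that $1>0$ and that $u$ is power universal. Then $S$ is a zerosumfree semidomain in which every nonzero element is $\asymp$-equivalent to $1$~\cite[Section~3]{I}. Take $T=S\setminus\{0\}$. Every element splits, and the final hypothesis of Theorem~\ref{asy} holds.

By Lemma~\ref{easy}(b), all test points are ordinary. There are no relative derivations, since $1\asymp2$. Also $\phi(u)<1$ is impossible, since $u\le1+u$ would give $1+\phi(u)\le\phi(u)$. So the test points are the monotone homomorphisms to $\R_+$ and $\TR_+$ with $\phi(u)>1$.

Theorems~\ref{cat} and~\ref{asy} and Proposition~\ref{nou} now give \cite[Theorem~7.15]{I}. They improve it even in this case. For the conclusion $x^n\le y^n$, the element $y$ need not be power universal: it is enough that $ub\le y^i$ for some $i$ and some nonzero $b$.

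\subsection*{The setting of Fritz's second paper}
Let $S$ be a zerosumfree preordered semidomain. If $0$ is comparable to a nonzero element, then $\Frac(S)$ or its opposite has $1>0$, which is the previous situation. So we assume that $0$ is comparable only to itself, together with the hypotheses of \cite[Theorem~7.1]{II}:
\begin{itemize}
\item There are nonzero $u_-\le u_+$ such that $a\sim b$ implies $u_-^ka\le u_+^kb$ for some $k$.
\item For each nonzero $a$ there are $a',b\in S$ and $m,n\in\Nplus$ with $a+a'\sim m$ and $ab\sim n$.
\item $\Frac(S/{\sim})\otimes\Z$ is a finite product of fields.
\end{itemize}
The \newterm{spectral inequalities} for nonzero $x\sim y$ are $\phi(x)\le\phi(y)$ and $D(x)\le D(y)$. Here $\phi$ ranges over the nondegenerate monotone homomorphisms with trivial kernel to $\R_+$, $\R_+^\op$, $\TR_+$ and $\TR_+^\op$. The map $D$ ranges over the monotone derivations with $D(u_+)=D(u_-)+1$ at degenerate homomorphisms $S\to\R_+$ with trivial kernel.

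\begin{cor}\label{partII}
If the spectral inequalities are all strict, then $ax\le ay$ for some nonzero $a$. Suppose now that some power of $u_-x$ is $\sim$-equivalent to a sum of two nonzero elements.
\begin{enumerate}
\item The spectral inequalities hold if and only if, for every $\eps>0$, we have $u_-^{\lfloor\eps n\rfloor}x^n\le u_+^{\lfloor\eps n\rfloor}y^n$ for all $n\gg1$.
\item If they are all strict, then there is $k$ with $(u_-u_+)^kx^n\le(u_-u_+)^ky^n$ for all $n\gg1$.
\end{enumerate}
Without this additional assumption, \textup{(a)} and \textup{(b)} hold with both sides multiplied by a suitable positive integer.
\end{cor}

The first sentence is \cite[Theorem~7.1]{II}. The rest is its asymptotic counterpart. Example~\ref{exell} satisfies the three hypotheses, so the additional assumption cannot be omitted from (a) or (b).

\begin{proof}
Work in $S'=S[u_-^{-1}]$, with $u=u_+/u_-$ and $T=S'\setminus\{0\}$. If $a\sim b$ in $S$, then $a\asymp b$ in $S'$. The second hypothesis makes every nonzero element of $S'$ commensurable with $1$. So the final hypothesis of Theorem~\ref{asy} holds, and the additional assumption implies that $x$ splits. All test points are ordinary and have trivial kernel. Those of type (N) restrict to homomorphisms on our list.

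We claim that every relative derivation $(\phi,\lc)$ comes from a derivation on the list. Extend it to $F=\Frac(S)$ by clearing denominators. Let $R=F\otimes\Z$ and $I=\{b-a\mid a\sim b\}\subseteq R$. Then $R/I\cong\Frac(S/{\sim})\otimes\Z$ by \cite[Section~3]{II}. By \eqref{product} and \eqref{sum}, the formula $\Delta(b-a)=\phi(a)\,\lc(a,b)$ gives a well-defined additive map on $I$ with $\Delta(ri)=\phi(r)\Delta(i)$. Since $\phi(I)=0$, it vanishes on $I^2$.

A finite product of fields of characteristic zero is formally smooth over $\Q$~\cite[Theorem~26.9]{matsumura}. So the projection $R/I^2\to R/I$ has a section $\sigma$ that is a ring homomorphism. Then
\[ D(r)=\Delta\big(r-\sigma(r+I)\big)/\phi(u_-) \]
is a $\phi$-derivation with $D(b)-D(a)=\phi(a)\,\lc(a,b)/\phi(u_-)$ for nonzero $a\sim b$. This proves the claim. If $S$ is an $\R_+$-semialgebra, the same argument over $\R$ makes $D$ linear.

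Theorems~\ref{cat} and~\ref{asy} now give the certificates in $S'$, and it remains to clear denominators. This is immediate for the catalyst. For (a), we get $u_-^ju_-^ix^m\le u_-^ju_+^iy^m$ in $S$ for some $j$, some $m\ge1$ and some $i\le\eps m/2$. Chaining gives $u_-^{j+it}x^{mt}\le u_+^{j+it}y^{mt}$ for all $t$. Multiply by $u_-^kx^r\le u_+^ky^r$, where $0\le r<m$, and by a power of $u_-\le u_+$ to obtain the stated inequality. The converse in (a) follows by applying $\phi$ and $D$ and taking limits.

For (b), we have $u^kx^n\le u^ky^n$ in $S'$ for all $n\ge n_0$, for some $n_0\geq 1$. A single power of $u_-$ clears the denominators for $n_0\le n<2n_0$. The exponents that work for a fixed catalyst are closed under addition, so (b) follows. An integer factor $\ell$ passes through these arguments unchanged.
\end{proof}

Finally, suppose that $u_-=1$ and $S/{\sim}\cong\R_{>0}^d\cup\{0\}$ with $d\ge1$. Then all hypotheses of Corollary~\ref{partII} hold, and the degenerate homomorphisms are the $d$ coordinates. Together with Proposition~\ref{nou} and the catalyst from Theorem~\ref{cat}, this recovers \cite[Theorem~8.6]{II}.

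\end{document}
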